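\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Map}{\mathrm{Map}}

\title[Canonical pencils via a common degeneration]{The canonical pencils on Horikawa surfaces\\ via a common degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Auroux's theorem that the canonical pencils on the two Horikawa surfaces with $K^2=16$ differ by a partial twisting. Both surfaces are smoothings of one surface with a double curve, and this reduces the comparison to a calculation with two Dehn twists in a torus. We also give a short proof that the two monodromy groups coincide.
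\end{abstract}

\maketitle

\section{Introduction}

The minimal surfaces of general type with $K^2=2p_g-4$ were classified by Horikawa \cite{Hor}. For $K^2=16$ they fall into two deformation types, represented by the following homeomorphic surfaces.

\begin{definition}\label{def:X}
The surface $X_1$ is the double cover of $\CP^1\times\CP^1$ whose branch locus is a smooth curve $C_1$ of bidegree $(6,12)$. The surface $X_2$ is the double cover of $\FF_6$ whose branch locus is $\Delta_\infty\cup C_2$. Here $\Delta_\infty$ and $\Delta_0$ are disjoint sections of squares $-6$ and $6$, and $C_2\in|5\Delta_0|$ is smooth.
\end{definition}

A generic pencil in $|K_{X_i}|$ has genus $17$, with $16$ base points and $196$ nodes. Its monodromy is a tuple of $196$ Dehn twists in $\Map_{17,16}$, the mapping class group of a surface of genus $17$ with $16$ boundary components. The tuple is defined up to Hurwitz moves and global conjugation. Our aim is a new proof of the main theorem of \cite{Au}.

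\begin{theorem}[Auroux]\label{thm:main}
There are Dehn twists $\phi,t_1,\dots,t_{196}\in\Map_{17,16}$ such that the canonical pencils on $X_1$ and $X_2$ have monodromies
\[
(\phi t_1\phi^{-1},\dots,\phi t_{64}\phi^{-1},t_{65},\dots,t_{196})
\quad\text{and}\quad (t_1,\dots,t_{196})
\]
respectively.
\end{theorem}

The proof gives a little more. The curve of $\phi$ is nonseparating, $\phi$ commutes with all but twelve of the $t_k$, and $64$ can be replaced by any number from $12$ to $184$.

The argument in \cite{Au} computes all the vanishing cycles of $X_2$ by braid monodromy and then performs a Luttinger surgery. It identifies the resulting manifold with $X_1$ by the symplectic isotopy theorem of Siebert and Tian \cite{ST}. Finally it uses pencils of pseudoholomorphic spheres to identify the resulting pencil with the canonical one.

We need none of these steps. Instead we degenerate both surfaces to one surface $X_0$, which has a double curve with six pinch points. The double curve is a section of the canonical pencil, and $\phi$ is the twist along the curve that collapses onto it. Of the $196$ nodes, $184$ are already present on $X_0$. Their vanishing cycles are therefore the same for both smoothings, and their twists commute with $\phi$. The other twelve nodes are born in pairs at the pinch points. Each pair lies in a one-holed torus, where there are only two possibilities for it, and these are conjugate under $\phi$.

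For completeness we also reprove, by a separate argument, the companion result of \cite{Au}.

\begin{theorem}[Auroux]\label{thm:groups}
The monodromy groups of the two canonical pencils are isomorphic. In fact the two tuples of Theorem~\ref{thm:main} generate the same subgroup of $\Map_{17,16}$.
\end{theorem}

The statement about pluricanonical pencils in \cite{Au} is deduced there from these two theorems by degree doubling, and we have nothing to add to that deduction. Our method does not produce the explicit list of vanishing cycles found in \cite{Au}.

The degeneration we use is due to Rana and Rollenske \cite[Section 3]{RR}, who constructed it to connect the two components of the moduli space. The two classes of pairs of twists in Lemma~\ref{l:torus} are also known; see Degtyarev and Salepci \cite[Theorem 1.6]{DS} and Auroux \cite{Au2}. We prove what we need of both. What is new here is that the canonical pencil reduces the difference between the two smoothings to that lemma. Recently $X_1$ and $X_2$ were shown to be diffeomorphic \cite{AK} and symplectomorphic \cite{AAK}. Those papers build on the surgery description in \cite{Au}, and we do not use them.

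Section~\ref{s:prelim} fixes conventions and contains the calculation in the torus. Section~\ref{s:degen} describes the degeneration. Theorem~\ref{thm:main} is proved in Section~\ref{s:compare}, and Theorem~\ref{thm:groups} in Section~\ref{s:groups}.

\section{Preliminaries}\label{s:prelim}

\subsection{Monodromy factorizations}

Blow up the base points of a Lefschetz pencil, and always take parallel transport tangent to the exceptional sections. Choose a disc containing the critical values, a reference value on its boundary, and arcs from there to the critical values, disjoint except at their origin. Each node then determines a vanishing cycle, which is a simple closed curve in the reference fiber $\Sigma$ avoiding the base points. After deleting small discs around the base points, the twists along these curves form the monodromy factorization. Two nodes in the same fiber contribute two commuting factors.

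We write $\tau_a$ for the positive twist along $a$, and compose from right to left. The arcs are ordered so that a product of consecutive factors is the monodromy around the corresponding critical values. Hurwitz equivalence $\sim$ is generated by $(\tau,\tau')\sim(\tau\tau'\tau^{-1},\tau)$. In particular, if $U$ and $U'$ are adjacent blocks of factors and $\Pi$ is the product of $U'$, then
\begin{equation}\label{eq:block}
U\cdot U'\ \sim\ U'\cdot(\Pi^{-1}U\,\Pi).
\end{equation}

\subsection{Pencils on double covers}\label{ss:pencils}

Let $Y$ be $\CP^1\times\CP^1$ or $\FF_6$. On both we write divisor classes as bidegrees, with $(a,b)\cdot(a',b')=ab'+a'b$. The fiber of the ruling is $F=(0,1)$, and $K_Y=(-2,-2)$. On $\FF_6$ we have $\Delta_\infty=(1,-3)$ and $\Delta_0=(1,3)$. Both branch curves thus have bidegree $(6,12)$.

The class $L=K_Y+(3,6)=(1,4)$ is very ample, with $h^0(L)=10$ and $L^2=8$, and its smooth members are spheres. For the double cover $\pi\colon X_i\to Y$ we have $K_{X_i}=\pi^*L$ and $H^0(K_{X_i})=H^0(L)\oplus H^0(K_Y)=H^0(L)$. So canonical pencils are pulled back from pencils in $|L|$.

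Let $B\subset Y$ be a smooth curve. We call a Lefschetz pencil $f$ in $|L|$ \emph{generic for $B$} if
\begin{itemize}
\item its base points and critical points lie off $B$;
\item $f|_B$ is simply ramified;
\item the critical points of $f$ and of $f|_B$ have pairwise distinct values.
\end{itemize}
Such pencils form a dense Zariski open set. Indeed, the dual varieties of $Y$ and of the components of $B$ are distinct by biduality \cite[Chapter 1]{GKZ}, and it suffices to take a line that is transverse to each of them and avoids their intersections; see \cite[Section 2.1]{Vo}.

The pencil $f$ has $8$ critical points, since blowing up its base points gives a surface of Euler characteristic $12$. If $B$ has bidegree $(a,b)$, then by Riemann--Hurwitz and adjunction $f|_B$ has $B\cdot(B+K_Y+2L)=2ab+6a$ critical points. On the double cover branched along $B$, the pencil $f\circ\pi$ has two nodes over each critical point of $f$ and one over each critical point of $f|_B$. The number of nodes is therefore
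\begin{equation}\label{eq:count}
16+180=196\ \text{ if } B=(6,12),\qquad 16+168=184\ \text{ if } B=(4,18).
\end{equation}
The smooth branch curves together with their generic pencils form a connected family. We may therefore use any one of them to find the monodromy of $X_i$.

\subsection{Pairs of twists in a torus}

\begin{lemma}\label{l:torus}
Let $T$ be a one-holed torus, $c\subset T$ a nonseparating simple closed curve, and $\phi=\tau_c$. Consider tuples of positive Dehn twists in $T$ whose product sends $[c]\in H_1(T;\mathbb Z)$ to $-[c]$.
\begin{enumerate}
\item Such a tuple has at least two factors, and its product commutes with $\phi$.
\item If $A$ and $A'$ are such tuples with exactly two factors, then $A'\sim A$ or $A'\sim\phi A\phi^{-1}$. Moreover $\phi A\phi^{-1}\sim\phi^{-1}A\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Isotopy classes of oriented nonseparating curves in $T$ correspond bijectively to primitive classes in $H_1(T;\mathbb Z)$ \cite[Chapters 1--2]{FM}, and the other simple closed curves are null-homologous. Choose the sign of the intersection form so that $\tau_a(x)=x+\langle a,x\rangle a$. One twist acts unipotently, so the tuple contains at least two twists along nonseparating curves. Its product preserves the unoriented curve $c$, and so commutes with $\phi$.

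Now suppose $\tau_a\tau_b(c)=-c$, and put $m=\langle a,c\rangle$ and $n=\langle b,c\rangle$. The equation $\tau_b(c)=-\tau_a^{-1}(c)$ reads $2c=ma-nb$. Pairing with $c$ gives $m^2=n^2$, so we can orient $a$ and $b$ to have
\[
2c=m(a-b),\qquad m=n>0.
\]
Pairing with $a$ gives $\langle a,b\rangle=-2$. Two primitive classes with even intersection number are congruent modulo $2$. Hence $c$ is divisible by $m$, so $m=1$ and $b=a-2c$.

The classes with $\langle a,c\rangle=1$ are the $a_k=\phi^k(a_0)=a_0-kc$, for any one such class $a_0$. So our pair is $A_k=(\tau_{a_k},\tau_{a_{k+2}})$ for some $k$. Since $\tau_{a_k}(a_{k+2})=a_{k+2}-2a_k=-a_{k-2}$, a Hurwitz move takes $A_k$ to $A_{k-2}$. As $\phi A_k\phi^{-1}=A_{k+1}$, the lemma follows.
\end{proof}

\section{A common degeneration}\label{s:degen}

\subsection{The two smoothings}

We use a special case of the construction in \cite{RR}. Consider the $\CP^2$--bundle over $\CP^1$ with homogeneous coordinates $z_0,z_1$ of bidegree $(0,1)$ on the base, and $x,y,v$ of bidegrees $(1,0),(1,0),(1,3)$ on the fibers. Fix cubic forms $g(z),h(z)$ such that $gh$ has six distinct zeros. The surfaces
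\[
Y_\lambda=\{gx-hy=\lambda v\},\qquad\lambda\in\C,
\]
form a smooth family of ruled surfaces. For $\lambda\ne0$ we can eliminate $v$, so $Y_\lambda=\CP^1\times\CP^1$. For $\lambda=0$ we can write $(x,y)=(hu,gu)$ with $u$ of bidegree $(1,-3)$. Thus $Y_0=\FF_6$, with $\Delta_\infty=\{u=0\}$ and $\Delta_0=\{v=0\}$.

Let $p(z),q(z)$ be general forms of degree $12$, and let
\[
Q=xyv^4+px^6+qy^6,
\]
a form of bidegree $(6,12)$. On $Y_0$ we have
\[
Q=u^2R,\qquad\text{where } R=ghv^4+ru^4\ \text{ and }\ r=ph^6+qg^6.
\]
Define curves and double covers by
\begin{align*}
B_{1,\lambda}&=\{Q=0\}\subset Y_\lambda, & X_{1,\lambda}&=\{w^2=Q\}\to Y_\lambda,\\
B_{2,\lambda}&=\{u(uR+\lambda v^5)=0\}\subset Y_0, & X_{2,\lambda}&=\{w^2=Q+\lambda uv^5\}\to Y_0,
\end{align*}
where $w$ has bidegree $(3,6)$. At $\lambda=0$ both families give the same surface $X_0=\{w^2=u^2R\}$. Away from $\Delta_\infty$, this is the double cover of $Y_0$ branched along the curve $B'=\{R=0\}$, which has bidegree $(4,18)$.

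\begin{lemma}
The curve $B'$ is smooth and meets $\Delta_\infty$ transversely in six points. For all but finitely many $\lambda$, the surface $X_{i,\lambda}$ is a surface $X_i$ as in Definition~\ref{def:X}.
\end{lemma}

\begin{proof}
As $g$ and $h$ are coprime and $p,q$ are general, $r$ has simple zeros, distinct from those of $gh$. On $\Delta_\infty$ the form $R$ restricts to $gh$, which gives the six transverse intersections. In the chart $u=1$, the equations $R=\partial_vR=0$ force $r=v=0$, and then $\partial_zR\ne0$. So $B'$ is smooth.

The forms $px^6+qy^6$ have no common zero on $Y_1$, so $B_{1,1}$ is smooth by Bertini's theorem. Hence $B_{1,\lambda}$ is smooth for all but finitely many $\lambda$. The curves $\{uR+\lambda v^5=0\}$ lie in $|5\Delta_0|$ and miss $\Delta_\infty$ when $\lambda\neq0$. They are smooth at their common points $v=r=0$, so Bertini's theorem applies to them as well.
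\end{proof}

\subsection{The pencil near the double curve}\label{ss:tube}

The forms of bidegree $(1,4)$ in $z,x,y,v$ make up a $12$--dimensional space $V$. Those that vanish on $Y_\lambda$ are the multiples of its equation by linear forms in $z$. So $V$ maps onto the $10$--dimensional space $H^0(Y_\lambda,L)$ for every $\lambda$. A countable family of dense Zariski open subsets of $V^2$ has a common point. We can therefore choose $s_0,s_1\in V$ so that $f=s_1/s_0$ has the following properties.
\begin{itemize}
\item It is generic for $B_{1,\lambda}$ and $B_{2,\lambda}$ whenever $\lambda=1/n$ with $n$ a large integer.
\item On $Y_0$ it is generic for $B'$ and has no base point on $\Delta_\infty$. Its values $\alpha_1,\dots,\alpha_6$ on $B'\cap\Delta_\infty$ are not among the $8+168=176$ critical values of $f$ and $f|_{B'}$.
\end{itemize}
Since $L\cdot\Delta_\infty=1$, the map $f\colon\Delta_\infty\to\CP^1$ is an isomorphism. After a change of basis of the pencil, the $176$ critical values and the $\alpha_j$ lie in the interior of a closed disc $D\subset\C$.

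On $\Delta_\infty$ we have $s_0=l(z)v$ with $l$ linear. Choose $s\in V$ restricting to $l^7u$ on $Y_0$, and put $\xi=s/s_0$. Over $D$, the function $\xi$ on $Y_0$ vanishes to first order along $\Delta_\infty$. So $(\alpha,\xi,\lambda)$, with $\alpha=f$, are coordinates on the total space of the family $(Y_\lambda)$ near $\Delta_\infty\cap f^{-1}(D)$. For small $\rho$ and $\lambda$ they identify a region in $Y_\lambda$ with $D\times\{|\xi|\le\rho\}$. Over this region $X_{i,\lambda}$ has an equation
\[
w^2=P_i(\alpha,\xi,\lambda),\qquad P_i(\alpha,\xi,0)=\xi^2R(\alpha,\xi),
\]
where $P_i$ is holomorphic and $R$ now denotes a local equation of $B'$.

At $(\alpha_j,0)$ the curve $B'$ is transverse both to $\Delta_\infty$ and to the fiber of $f$. So the zeros $\alpha_j$ of $R(\cdot,0)$ are simple, and $0$ is a simple zero of $R(\alpha_j,\cdot)$. We make three choices, in this order.
\begin{enumerate}
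\item Shrink $\rho$ so that $R(\alpha_j,\cdot)$ has no other zero in $|\xi|\le\rho$.
\item Choose small disjoint closed discs $D_j\subset\operatorname{int}D$ centered at the $\alpha_j$, avoiding the $176$ critical values, such that for $\alpha\in D_j$ the function $R(\alpha,\cdot)$ has a single zero in $|\xi|\le\rho$, simple and interior. Choose the radii so that the circles $\partial D_j$ miss the countably many critical values of the pencils on the surfaces $X_{i,1/n}$.
\item Put $\Omega=D\setminus\bigcup_j\operatorname{int}D_j$, and choose $0<\epsilon<\rho$ so that $R$ has no zero on $\Omega\times\{|\xi|\le\epsilon\}$.
\end{enumerate}

Let $\lambda=1/n$ with $n$ large. By Rouch\'e's theorem, $P_i(\alpha,\cdot,\lambda)$ has two zeros in $|\xi|\le\epsilon$ for $\alpha\in\Omega$, and three zeros in $|\xi|\le\rho$ for $\alpha\in D_j$. In both cases the zeros are interior. A multiple zero corresponds to a node of the pencil. When there is no such node, we get the following subsurfaces of the fiber of $X_{i,\lambda}$ over $\alpha$.
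\begin{itemize}
\item For $\alpha\in\Omega$, the part over $|\xi|\le\epsilon$ is an annulus. We call it the \emph{neck}.
\item For $\alpha\in D_j$, the part over $|\xi|\le\rho$ is a one-holed torus.
\end{itemize}
For $\alpha\in\partial D_j$ the torus contains the neck. The core of the neck is nonseparating in the torus, since it lies over an arc joining two of the three branch points.

\section{Comparing the canonical pencils}\label{s:compare}

We first locate the nodes. Blow up the base points of $X_{i,\lambda}$, keep the part that lies over $\Omega$, and remove the preimage of $\{|\xi|<\epsilon\}$. Call the result $M_{i,\lambda}$. The singular locus of $X_0$ has been removed, so these compact manifolds with corners form a smooth family for \emph{all} small $\lambda$, including $\lambda=0$. Moreover $M_{1,0}=M_{2,0}$; we denote this manifold by $M_0$.

The map $M_0\to\Omega$ is a submersion along the boundary $|\xi|=\epsilon$. By \eqref{eq:count} it has $184$ nondegenerate critical points, all in the interior. These persist on $M_{i,\lambda}$ for small $\lambda$, still with $176$ distinct critical values.

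\begin{lemma}\label{l:nodes}
Let $\lambda=1/n$ with $n$ large. Besides these $184$ nodes, the pencil on $X_{i,\lambda}$ has exactly two nodes over each region $D_j\times\{|\xi|<\rho\}$, and no others. The monodromy of the one-holed torus around $\partial D_j$ reverses the core of the neck.
\end{lemma}

\begin{proof}
On $\partial D_j\times\{|\xi|=\epsilon\}$, the function $P_i$ is close to $\xi^2R(\alpha,\xi)$, which is homotopic to $\xi^2R(\alpha,0)$ through nowhere vanishing functions. So $P_i$ has winding number $2$ in the $\xi$ direction and winding number $1$ in the $\alpha$ direction. The two boundary circles $w=\pm\sqrt{P_i}$ of the neck are therefore exchanged as $\alpha$ goes around $\partial D_j$. An orientation-preserving diffeomorphism of an annulus that exchanges the boundary circles reverses the core.

The monodromy of the torus is a product of positive Dehn twists, one for each node over $D_j\times\{|\xi|<\rho\}$. By Lemma~\ref{l:torus}(1) there are at least two such nodes. We have now found at least $184+6\cdot2=196$ nodes, and by \eqref{eq:count} there are no more.
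\end{proof}

In particular no neck over $\Omega$ is singular, so the necks form a bundle of annuli over $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a reference value $\alpha_*\in\partial D$ and points $\beta_j\in\partial D_j$. Join $\alpha_*$ to the $176$ critical values of $M_0$ and to the six points $\beta_j$ by arcs in $\Omega$, disjoint except at $\alpha_*$. As $\lambda$ varies, let the ends of the arcs follow the critical values.

Let $S$ be the fiber of $M_0$ over $\alpha_*$. It has two boundary circles and is marked by the $16$ base points. For small $\lambda$, Ehresmann's theorem identifies the fiber of $M_{i,\lambda}$ over $\alpha_*$ with $S$. Parallel transport along the arcs, taken tangent to the boundary $|\xi|=\epsilon$, gives the following curves in $S$:
\begin{itemize}
\item the $184$ vanishing cycles of $M_{i,\lambda}$;
\item for each $j$, a curve $e_j$ coming from the circle over $|\xi|=\rho$ in the fiber over $\beta_j$.
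\end{itemize}
These curves depend continuously on $\lambda$, and are defined at $\lambda=0$. Hence their isotopy classes in $S$ depend neither on $\lambda$ nor on $i$.

Now fix $\lambda=1/n$ with $n$ large. The full reference fiber of $X_{i,\lambda}$ is the union of $S$ and a neck. Extend the identity of $S$ over the necks in any way. This identifies the two reference fibers with one surface $\Sigma$. Let $c\subset\Sigma$ be the core of the neck, and put $\phi=\tau_c$. The $184$ vanishing cycles are the same for both pencils. They lie in $S$, so their twists commute with $\phi$.

The curve $e_j$ bounds a one-holed torus $T_j\subset\Sigma$ containing the neck, namely the transport of the torus over $\beta_j$. Continue the arc ending at $\beta_j$ by two arcs in $D_j$, leading to the two critical values given by Lemma~\ref{l:nodes}. For each $i$ we obtain two consecutive factors. They are twists in $T_j$, and their product reverses $c$. Let $A_j$ be this pair for $i=2$. By Lemma~\ref{l:torus}, its product commutes with $\phi$, and after Hurwitz moves the pair for $i=1$ is either $A_j$ or $\phi A_j\phi^{-1}$.

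We have thus reached the following situation.
\begin{quote}
$(*)$ The factorization of $X_2$ is a sequence of $184$ single twists and six pairs, and the product of each of these blocks commutes with $\phi$. The factorization of $X_1$ is obtained from it by conjugating some of the pairs by $\phi$.
\end{quote}
Exchange two adjacent blocks by \eqref{eq:block}, in both factorizations at once. The element $\Pi$ is the same in both and commutes with $\phi$, so $(*)$ is preserved. We may therefore put the conjugated pairs first, say $m\le6$ of them, followed by the $184$ single twists and then the remaining pairs.

Write the resulting factorization of $X_2$ as $(t_1,\dots,t_{196})$. That of $X_1$ is obtained by conjugating $t_1,\dots,t_{2m}$ by $\phi$. Since $t_{2m+1},\dots,t_{2m+184}$ commute with $\phi$, it is equally obtained by conjugating $t_1,\dots,t_N$, for any $N$ with $12\le N\le184$. Taking $N=64$ proves the theorem.
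\end{proof}

\begin{remark}
In \cite{Au} mapping classes are composed from left to right, which reverses the tuples and the direction of conjugation. The proof covers this convention too. The blocks can be arranged in the opposite order, and $\phi A_j\phi^{-1}\sim\phi^{-1}A_j\phi$ by Lemma~\ref{l:torus}(2).
\end{remark}

\section{The monodromy groups}\label{s:groups}

Let $G_i\subset\Map_{17,16}$ be the monodromy group of the pencil on $X_i$. It is generated by the twists along all vanishing cycles, for all paths from the reference value. The reference fiber $\Sigma$ is a double cover of a sphere $C\in|L|$, which is marked by $36$ branch points and $8$ base points. For $i=2$ one branch point, $o=C\cap\Delta_\infty$, is distinguished.

By an \emph{arc} we mean an embedded arc in $C$ that joins two branch points and otherwise avoids the marked points. A \emph{disc of type $k$} is a disc in $C$ containing, in its interior, $k$ base points and $4k+2$ branch points, with no marked point on its boundary. An arc has one simple closed curve above it, and the boundary of such a disc has two. We call the arc or disc \emph{good} if the twists along these curves belong to $G_i$.

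A tangency with the branch curve gives a vanishing cycle lying over an arc. A singular member of the pencil on $Y$ is the union of a section and a fiber $F$ of the ruling. This fiber contains $L\cdot F=1$ base point and six branch points. So the corresponding two vanishing cycles lie over the boundary of a disc of type $1$, which contains $o$ if $i=2$. Thus $G_i$ is generated by twists coming from certain arcs and certain discs of type $1$, and both kinds occur. We will show that \emph{all} arcs and \emph{all} discs of type $1$ are good. The following lemma takes the place of an explicit list of vanishing cycles.

\begin{lemma}\label{l:invariance}
Let $\psi$ be an orientation-preserving diffeomorphism of $C$ that preserves the set of branch points and the set of base points, and fixes $o$ if $i=2$. Then $\psi$ takes good arcs and discs to good ones.
\end{lemma}

\begin{proof}
Let the pencil be spanned by $s$ and $s'$, with $C=\{s=0\}$, and let $P$ be an equation of $C_i$. Keep $s$ fixed and let $(P,s')$ vary in $\mathcal E=H^0(\OO_Y(C_i))\oplus H^0(L)$. Restriction to $C$ maps $\mathcal E$ onto the space of pairs of binary forms of degrees $(36,8)$ if $i=1$, and $(35,8)$ if $i=2$. This is because $H^1(\OO_Y)=H^1(\OO_Y(C_i-C))=0$. Indeed $C_1-C=(5,8)$, while $C_2-C=4\Delta_\infty+23F$ has direct image $\bigoplus_{j=0}^4\OO(23-6j)$ on $\CP^1$.

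Choose an isotopy from the identity to $\psi$, fixing $o$ if $i=2$. By this surjectivity, the resulting motion of the marked points is induced by a loop in $\mathcal E$ based at $(P,s')$. The pairs for which the branch curve is singular or the pencil is not generic lie in a proper algebraic subset. After a small perturbation the loop avoids that subset. It then carries a locally trivial family of Lefschetz pencils, with reference fibers lying over $C$. Transport around the loop gives a diffeomorphism of $\Sigma$ that lifts $\psi$, up to isotopy, and permutes the set of all vanishing cycles. This diffeomorphism normalizes $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
For $i=1$, the diffeomorphisms in Lemma~\ref{l:invariance} act transitively on arcs and on discs of type $1$, so all of these are good.

For $i=2$, the lemma shows that every disc of type $1$ containing $o$ is good. We now add such discs together, following \cite[Section 6]{Au}. We claim that for $1\le k\le8$, a disc of type $k$ is good provided that it contains $o$ exactly when $k$ is odd.

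Assume this for some $k\le7$, and let $E$ be such a disc. Choose a disc $E'$ of type $1$ containing $o$, so that $\partial E$ and $\partial E'$ cross twice and the lens $E\cap E'$ contains exactly one marked point, a branch point. This point is $o$ if and only if $k$ is odd. The choice is possible because $E\cup E'$ uses only $k+1\le8$ base points and $4k+7\le35$ branch points.

Let $\mu,\nu,\mu'$ be the boundaries of $E\setminus E'$, $E\cap E'$ and $E'\setminus E$. Base them at the crossing for which $\partial E=\mu\nu$ and $\partial E'=\nu\mu'$. Let $e$ and $e'$ be the lifts of $\partial E$ and $\partial E'$ through one of the two points above this crossing. They meet only there, because $\nu$ encircles a single branch point. Hence the loop $e\cdot e'$ is freely homotopic to one of the curves $\tau_e^{\pm1}(e')$, and the twist along that curve belongs to $G_2$.

On the other hand, $e\cdot e'$ is a lift of $\mu\nu^2\mu'$, and $\nu^2$ lifts to the boundary of the disc lying over the lens. So $e\cdot e'$ is homotopic, away from the base points, to a lift of $\mu\mu'$. This last loop is homotopic to the boundary of a disc containing the marked points of $E\setminus E'$ and $E'\setminus E$. That disc has type $k+1$, and it contains $o$ exactly when $k+1$ is odd. Starting from the other point above the crossing gives the other lift, so the disc is good. By Lemma~\ref{l:invariance} the claim holds for $k+1$.

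Take $k=8$. The complementary disc contains no base point and just two branch points, one of which is $o$. Its preimage is an annulus whose core lies over an arc ending at $o$, so this arc is good. The half-twist along it lifts to an element of $G_2$, and therefore preserves goodness. This half-twist moves $o$. Since the diffeomorphisms fixing $o$ are transitive on the other branch points, the condition at $o$ can now be dropped from Lemma~\ref{l:invariance}. As in the case $i=1$, all arcs and all discs of type $1$ are good.

Both groups are therefore generated by the twists coming from all arcs and all discs of type $1$. This description depends only on the marked double cover $\Sigma\to C$, so $G_1\cong G_2$. Finally, the curve $c$ of Section~\ref{s:compare} lies over an arc for each of the two pencils. Hence $\phi$ belongs to the group generated by either tuple of Theorem~\ref{thm:main}, and the two groups are equal.
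\end{proof}

\end{document}
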